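\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mo}{\mu^{\mathrm{odd}}}
\newcommand{\me}{\mu^{\mathrm{even}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{The zonal polynomials that occur in a Schur function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
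We determine the support of every Schur function in the basis of zonal polynomials. The zonal polynomial $Z_\mu$ occurs in $s_\la$ exactly when $s_\la$ occurs in the product $s_{(\mu_1,\mu_3,\ldots)}s_{(\mu_2,\mu_4,\ldots)}$, or equivalently when $s_{2\mu}$ occurs in $s_\la^2$. The proof expresses the coefficient as a sum of strictly positive terms, one for each symmetric solution of a real Schubert problem.
\end{abstract}

\subjclass[2020]{Primary 05E05; Secondary 14N15, 33C52, 82B23}
\keywords{Zonal polynomials, Jack polynomials, Littlewood--Richardson coefficients, Wronski map, Gaudin model}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Schur functions are the characters of the general linear group. Zonal polynomials, introduced into multivariate statistics by James \cite{James}, are its spherical functions on the space of symmetric matrices. Restricting a character to symmetric matrices gives an expansion
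\begin{equation}\label{eq:def_a}
 s_\la=\sum_\mu a_{\la\mu}Z_\mu .
\end{equation}
The subject of this paper is the question of which coefficients $a_{\la\mu}$ are nonzero.

\subsubsection{Positivity}
Schur functions and zonal polynomials are Jack polynomials, with parameter $\alpha=1$ and $\alpha=2$ respectively. Haglund conjectured that the Macdonald polynomial $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ has Schur coefficients in $\mathbb{N}[q]$ for every positive integer $k$; see \cite{Yoo1,AHW}. By duality, the limit $q\to1$ of this conjecture predicts that Schur functions are nonnegative combinations of Jack polynomials with $\alpha=k$. The case $k=2$, that is, the inequality $a_{\la\mu}\geq0$, is proved by Anshelevich and Huang \cite[Theorem 2.4]{AH}.

\subsubsection{The support}
Up to a positive factor, $a_{\la\mu}$ is the squared length of a projection of a vector. This explains its sign, but it does not say when the projection is zero. The dominance condition $\mu\leq\la$ is necessary for nonvanishing, and is far from sufficient. Yoo \cite{Yoo1,Yoo2} found explicit formulas for several families of shapes, and the support is determined in \cite[Proposition 18]{AH} when $\la$ is a hook. To our knowledge, no criterion was available for general shapes. Theorem \ref{thm:main} gives one: $a_{\la\mu}$ vanishes exactly when a single Littlewood--Richardson coefficient does.

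\subsection{Methods and tools}

We compute the projection in an eigenbasis of the Gaudin model. By the work of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}, such a basis is indexed by the spaces of polynomials with a prescribed Wronskian. For an even Wronskian, only the spaces that are stable under $t\mapsto-t$ contribute. We show that the contribution of each is an explicit factor times a quotient of two Jacobians. The transversality theorem of \cite{MTV1} then prevents it from vanishing.

\subsubsection{Related ideas}
Overlaps of integrable boundary states with Bethe vectors have been studied extensively for spin chains. There one finds a parity selection rule, and formulas that involve a quotient of two Gaudin determinants \cite{BDWC,PPV,Gombor}. Lemma \ref{lem:selection} and Proposition \ref{prop:overlap} are modelled on these results. We prove them from scratch, in terms of the Wronski map, so that they can be followed through a collision of the roots of the Wronskian. The symmetric points in fibres of the Wronski map were related to domino tableaux by Purbhoo \cite{Purbhoo}. Domino tableaux appear in the theory of zonal polynomials in the work of Bergeron and Garsia \cite{BG}.

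\subsection{Applications}

The pairs with $a_{\la\mu}\neq0$ are described by Horn inequalities and form a saturated semigroup (Corollary \ref{cor:saturation}). We also obtain the Schur support of the quaternionic zonal polynomials (Corollary \ref{cor:quaternionic}). Finally, we decompose the space of functions on symmetric matrices spanned by the matrix coefficients of an irreducible polynomial representation (Corollary \ref{cor:matrices}). The argument is specific to $k=2$, and we prove nothing about Haglund's conjecture for $k\geq3$.

\section{Preliminaries and Statement of the Main Theorem}

\subsection{Background}

\subsubsection{Notation}
We follow \cite{Macdonald} for symmetric functions. For a partition $\kappa$, let $S^\kappa$ be the complex Specht module, $\chi^\kappa$ its character, $f^\kappa$ its dimension, and $h(\kappa)=|\kappa|!/f^\kappa$ the product of the hook lengths. The Littlewood--Richardson coefficients are $c^\gamma_{\alpha\beta}=\langle s_\alpha s_\beta,s_\gamma\rangle$.

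Throughout, $\la$ and $\mu$ are partitions of $n\geq1$, and $N=2n$. We write
\[
 2\mu=(2\mu_1,2\mu_2,\ldots),\qquad \mo=(\mu_1,\mu_3,\ldots),\qquad \me=(\mu_2,\mu_4,\ldots).
\]

\subsubsection{Littlewood's formula}
Let $s_\kappa[p_2]=s_\kappa(x_1^2,x_2^2,\ldots)$. If $\tau$ has empty $2$-core and $2$-quotient $(\alpha,\beta)$, then
\begin{equation}\label{eq:Littlewood}
 \langle s_\kappa[p_2],s_\tau\rangle=\pm\, c^\kappa_{\alpha\beta};
\end{equation}
see \cite{Littlewood,CL}. The hypothesis means that for some $r$ with $2r\geq\ell(\tau)$, the numbers $\tau_i+2r-i$ ($1\leq i\leq 2r$) are the numbers $2(\alpha_j+r-j)$ and $2(\beta_j+r-j)+1$ ($1\leq j\leq r$). In particular, it holds for $\tau=2\mu$, $\alpha=\me$ and $\beta=\mo$.

\subsubsection{Zonal polynomials}
Let $S_N$ permute the letters $1,\ldots,n,1',\ldots,n'$. Let $S_n$ and $S_n'$ be the subgroups that move only the unprimed and only the primed letters. The hyperoctahedral group $B_n$ is the centralizer of
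\[
 \iota=(1\,1')(2\,2')\cdots(n\,n').
\]
Fix a real form of $S^{2\mu}$ with an invariant inner product, and extend the inner product to a symmetric \emph{bilinear} form $\langle\,,\rangle$ on $S^{2\mu}$. Up to sign, there is a unique real unit vector $\e\in S^{2\mu}$ fixed by $B_n$.

We normalize the zonal polynomials as in \cite[VII.2]{Macdonald}, so that $Z_\mu=J^{(2)}_\mu$. A permutation $\sigma\in S_n$ of cycle type $\nu$ has coset type $\nu$ in $S_N$. Hence, by \emph{loc.~cit.}, the coefficient of $Z_\mu$ in $p_\nu$ is $2^nn!\,h(2\mu)^{-1}\langle\e,\sigma\e\rangle$. Let
\[
 \Pi_\la=\frac1{h(\la)}\sum_{\sigma\in S_n}\chi^\la(\sigma)\,\sigma
\]
be the orthogonal projection onto the $\la$-isotypic component for $S_n$. Expanding $s_\la$ in power sums, we find
\begin{equation}\label{eq:a_as_norm}
 a_{\la\mu}=\frac{2^nh(\la)}{h(2\mu)}\,\langle\e,\Pi_\la\e\rangle=\frac{2^nh(\la)}{h(2\mu)}\,\|\Pi_\la\e\|^2 .
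\end{equation}

\subsection{Statement of Main Theorem}

\begin{theorem}\label{thm:main}
Let $\la$ and $\mu$ be partitions of $n$. The following are equivalent.
\begin{enumerate}[(i)]
\item The coefficient $a_{\la\mu}$ of $Z_\mu$ in $s_\la$ is nonzero.
\item $c^{\la}_{\mo,\me}>0$.
\item $c^{2\mu}_{\la\la}>0$.
\end{enumerate}
\end{theorem}

The proof gives more: Theorem \ref{thm:formula} writes $a_{\la\mu}$ as a sum of exactly $c^{\la}_{\mo,\me}$ positive terms.

\begin{example}
Seven partitions are dominated by $\la=(3,3)$, but only $Z_{33}$, $Z_{321}$ and $Z_{2211}$ occur in $s_{33}$. For instance, $Z_{222}$ is absent because $s_{33}$ does not occur in $s_{22}s_2$. Thus the support need not be an interval in the dominance order.
\end{example}

\subsection{Methods and Outline}

Sections \ref{sect:Wronski} and \ref{sect:Bethe} collect what we need about the Wronski map and the Bethe algebra. In Section \ref{sect:reduction} we reduce the equivalence of (i) and (ii) to two statements. The first is a formula for the overlap of $\e$ with an eigenvector, proved in Section \ref{sect:overlap}. The second describes colliding roots of a Wronskian, and is proved in Appendix \ref{app:collision}. Section \ref{sect:squares} contains the equivalence of (ii) and (iii), which is independent of the rest, and the applications.

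\section{Schubert cells and the Wronski map}\label{sect:Wronski}

\subsection{Schubert cells}

Let $\Gr$ be the Grassmannian of $N$-dimensional spaces of polynomials in $t$ of degree less than $2N$. We say that $U\in\Gr$ has \emph{ramification} $\nu$ at $c\in\C$ if the orders of vanishing at $c$ of its nonzero elements are the numbers $\nu_i+N-i$ ($1\leq i\leq N$). These spaces form a Schubert cell $\Omega_\nu(c)$ of codimension $|\nu|$, and their Wronskians vanish to order $|\nu|$ at $c$.

For a partition $\kappa$ with $|\kappa|\leq N$, put $d_i=\kappa_i+N-i$. Let $\Omega^\kappa$ be the cell of spaces that have a basis with degrees $d_1,\ldots,d_N$. Each $U\in\Omega^\kappa$ has a unique basis
\begin{equation}\label{eq:basis}
 f_i=t^{d_i}+\sum_{k<d_i,\ k\notin\{d_1,\ldots,d_N\}}f_{ik}\,t^k\qquad(1\leq i\leq N).
\end{equation}
The $f_{ik}$ are coordinates on $\Omega^\kappa\cong\C^{|\kappa|}$. We grade $\C[\Omega^\kappa]$ by $\deg f_{ik}=d_i-k$. These degrees are the hook lengths of $\kappa$.

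\subsection{The Wronski map}

Let $W_U(t)=t^{|\kappa|}+\sum_{j\geq1}w_j(U)\,t^{|\kappa|-j}$ be the monic multiple of $\Wr(f_1,\ldots,f_N)$. Each $w_j\in\C[\Omega^\kappa]$ is homogeneous of degree $j$, and $(w_1,\ldots,w_{|\kappa|}):\Omega^\kappa\to\C^{|\kappa|}$ is the \emph{Wronski map}.

\begin{theorem}\label{thm:transversal}
\cite[Section 6]{MTV1} Let $c_1,\ldots,c_r$ be distinct real numbers, and let $\nu^1,\ldots,\nu^r$ be partitions with $\sum|\nu^i|=|\kappa|$. Then the cells $\Omega^\kappa,\Omega_{\nu^1}(c_1),\ldots,\Omega_{\nu^r}(c_r)$ meet transversally, in exactly $\langle s_{\nu^1}\cdots s_{\nu^r},s_\kappa\rangle$ points.
\end{theorem}

\begin{lemma}\label{lem:Wronski}
We have the following.
\begin{enumerate}[(i)]
\item The origin is the only point of $\Omega^\kappa$ with $W_U=t^{|\kappa|}$. The Wronski map is finite and flat of degree $f^\kappa$.
\item If all roots of $W_U$ are real and of multiplicity at most two, then the differential of the Wronski map at $U$ is invertible.
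\end{enumerate}
\end{lemma}

\begin{proof}
Let $o_1>\cdots>o_N$ be the orders of vanishing of $U$ at $0$. By counting dimensions, $U$ contains a nonzero polynomial of order at least $o_i$ and degree at most $d_i$, so $o_i\leq d_i$. If $W_U=t^{|\kappa|}$, then $\sum o_i=\sum d_i$, and hence $t^{d_i}\in U$ for every $i$. Thus the $w_j$ form a homogeneous system of parameters. The map is therefore finite and flat, of degree $|\kappa|!/h(\kappa)=f^\kappa$.

For (ii), sum the count of Theorem \ref{thm:transversal} over all ramifications at the roots of $W_U$. Since $s_2+s_{11}=s_1^2$, the fibre through $U$ has $\langle s_1^{|\kappa|},s_\kappa\rangle=f^\kappa$ points. By (i) it is reduced.
\end{proof}

\subsection{The symmetric locus}\label{subs:symmetric}

From now on $\Omega=\Omega^{2\mu}$. The substitution $t\mapsto-t$ defines an involution $\vartheta$ of $\Gr$. It preserves $\Omega$, and multiplies a homogeneous function of degree $j$ by $(-1)^j$.

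A box of $\mu$ with arm $a$ and leg $l$ gives rise to the two hook lengths $2a+l+1$ and $2a+l+2$ of $2\mu$. So $\Omega$ has $n$ coordinates $x=(x_1,\ldots,x_n)$ of even degree and $n$ coordinates $y=(y_1,\ldots,y_n)$ of odd degree. The fixed locus of $\vartheta$ in $\Omega$ is
\[
 X=\{y=0\}\cong\C^n .
\]
The Wronski map restricts to a finite map from $X$ to the $n$-dimensional space of even monic polynomials of degree $N$, and this restriction is therefore surjective.

By parity, the Jacobian matrix of the Wronski map is block diagonal along $X$. The determinants of its blocks are
\[
 J^+=\det\left(\frac{\partial w_{2i}}{\partial x_j}\right)\Big|_X,\qquad
 J^-=\det\left(\frac{\partial w_{2i-1}}{\partial y_j}\right)\Big|_X .
\]
They are homogeneous elements of $\C[X]$, nonzero by Lemma \ref{lem:Wronski}(ii).

For $U\in X$, the polynomials $f_2,f_4,\ldots,f_N$ are even and $f_1,f_3,\ldots,f_{N-1}$ are odd. Let $Q(U)$ be the determinant of the $n\times n$ matrix of coefficients of $1,t^2,\ldots,t^{N-2}$ in $f_2,f_4,\ldots,f_N$.

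\begin{lemma}\label{lem:Q}
The polynomial $Q\in\C[X]$ divides $w_N|_X$. It is a nonzero constant if $\me$ is empty, and is irreducible otherwise. It is homogeneous, and
\[
 \deg Q=2|\me|=\deg J^+-\deg J^- .
\]
\end{lemma}

\begin{proof}
Up to a nonzero constant, $w_N=W_U(0)$ is the determinant of the coefficients of $1,t,\ldots,t^{N-1}$ in $f_1,\ldots,f_N$. On $X$ this matrix splits into two blocks, one of which has determinant $Q$. In that block, expand along the columns $t^{d_{2j}}$ with $d_{2j}<N$. What remains is a square matrix whose entries are distinct coordinates, and it is empty exactly when $\me$ is. The determinant of a nonempty generic matrix is irreducible.

The degree of $Q$ is $\sum_j\bigl(d_{2j}-(N-2j)\bigr)=2|\me|$. Of the two hook lengths attached to a box of $\mu$, the even one minus the odd one is $(-1)^l$. The number of boxes with odd leg is $\sum_j\lfloor\mu_j'/2\rfloor=|\me|$. Hence $\sum\deg x_j-\sum\deg y_j=n-2|\me|$, and
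\[
 \deg J^+-\deg J^-=n-\bigl(n-2|\me|\bigr)=2|\me|.\qedhere
\]
\end{proof}

\section{The Bethe algebra}\label{sect:Bethe}

\subsection{Differential operators}

A space $U\in\Omega$ is the kernel of the operator $g\mapsto\Wr(f_1,\ldots,f_N,g)$. We rescale this operator by a constant and write it as
\[
 D_U=\sum_{i=0}^N(-1)^iP_i(t;U)\,\partial_t^{N-i},\qquad
 P_i(t;U)=\sum_{j=0}^{N-i}P_{ij}(U)\,t^{N-i-j},\qquad P_0=W_U .
\]
Each $P_{ij}\in\C[\Omega]$ is homogeneous of degree $j$.

The $P_{ij}$ generate $\C[\Omega]$. Indeed, $D_Ut^k$ equals $\prod_l(k-d_l)\cdot t^k$ plus terms of lower degree. So the coefficient of $t^k$ in the equation $D_Uf_i=0$ expresses $f_{ik}$ as a polynomial in the coefficients of $D_U$ and the $f_{ik'}$ with $k'>k$.

\subsection{The action on a Specht module}

Let $z=(z_b)\in\C^N$ be indexed by the $N$ letters. For a set $I$ of letters, let $A_I=\sum_{\sigma\in S_I}\sgn(\sigma)\sigma$, where $S_I$ is the group of permutations of $I$. Define
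\begin{equation}\label{eq:Phi}
 \Phi_i(t;z)=\sum_{|I|=i}A_I\prod_{b\notin I}(t-z_b)=\sum_{j=0}^{N-i}\Phi_{ij}(z)\,t^{N-i-j}\qquad(0\leq i\leq N).
\end{equation}
Let $\mathcal{O}_z$ be the quotient of $\C[\Omega]$ by the equations $W_U(t)=\prod_b(t-z_b)$. It is the coordinate ring of the \emph{fibre over $z$}.

\begin{theorem}\label{thm:Bethe}
\cite[Theorem 4.3]{MTV2} Suppose that the $z_b$ are distinct. Then $P_{ij}\mapsto\Phi_{ij}(z)$ defines an algebra homomorphism $\rho_z:\mathcal{O}_z\to\End(S^{2\mu})$, under which $S^{2\mu}$ is isomorphic to the regular representation of $\mathcal{O}_z$.
\end{theorem}

We use the following consequences, which can be checked on the generators. For $g\in\C[\Omega]$, the operator $\rho_z(g)$ is symmetric with respect to $\langle\,,\rangle$. If $g$ is homogeneous, then $\rho_z(g)$ is a homogeneous polynomial in $z$ of the same degree. For $\sigma\in S_N$ we have $\sigma\rho_z(g)\sigma^{-1}=\rho_{\sigma z}(g)$.

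If the $z_b$ are real and distinct, then $\mathcal{O}_z$ is reduced by Lemma \ref{lem:Wronski}, and the $\Phi_{ij}(z)$ are real symmetric operators. So $S^{2\mu}$ has a real orthonormal basis $\{\psi_U\}$, indexed by the points of the fibre over $z$, with
\begin{equation}\label{eq:eigen}
 \Phi_i(t;z)\,\psi_U=P_i(t;U)\,\psi_U\qquad(0\leq i\leq N).
\end{equation}

The next lemma, also part of the theory of \cite{MTV1}, identifies limits of these vectors. We include the proof.

\begin{lemma}\label{lem:isotype}
Let $z\in\C^N$ be arbitrary, let $U\in\Omega$, and suppose that a vector $\psi\neq0$ satisfies $\Phi_i(t;z)\psi=P_i(t;U)\psi$ for $0\leq i\leq N$. Let $c\in\C$ and $K=\{b: z_b=c\}$. If $U$ has ramification $\nu$ at $c$, then $\psi$ lies in the $\nu$-isotypic component for $S_K$.
\end{lemma}

\begin{proof}
The case $i=0$ shows that $r=|K|$ equals $|\nu|$. Put $C_i=\sum_{I\subseteq K,\,|I|=i}A_I$. By \cite[Proposition 3.5]{MTV2}, the central element
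\begin{equation}\label{eq:central}
 \sum_{i=0}^r(-1)^iC_i\prod_{j=i+1}^r(u+j)
\end{equation}
acts on the irreducible $S_K$-module of shape $\tau$ by the scalar $\prod_{j=1}^r(u-\tau_j+j)$. This polynomial in $u$ determines $\tau$.

By \eqref{eq:Phi}, $\Phi_i(t;z)$ has order at least $r-i$ at $c$. The coefficient of $(t-c)^{r-i}$ in it is $\gamma C_i$, where $\gamma=\prod_{b\notin K}(c-z_b)\neq0$. So $C_i\psi=c_i\psi$ for some scalars $c_i$, and the indicial polynomial of $D_U$ at $c$, evaluated at the exponent $u+N$, is
\[
 \sum_{i=0}^r(-1)^ic_i\prod_{j=i+1}^N(u+j).
\]
This monic polynomial vanishes at $u=\nu_j-j$ for $1\leq j\leq N$. Cancelling $\prod_{j=r+1}^N(u+j)$, we see that \eqref{eq:central} multiplies $\psi$ by $\prod_{j=1}^r(u-\nu_j+j)$.
\end{proof}

\subsection{The selection rule}

We call $z$ \emph{symmetric} if $z_{a'}=-z_a$ for $1\leq a\leq n$.

\begin{lemma}\label{lem:selection}
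Let $z$ be symmetric, with distinct coordinates. Then $\rho_z(y_j)\e=0$ for all $j$. If $z$ is also real, then $\iota\psi_U=\pm\psi_{\vartheta U}$, and $\langle\e,\psi_U\rangle=0$ unless $U\in X$.
\end{lemma}

\begin{proof}
If $I$ contains both $a$ and $a'$, then $A_I\e=0$. Every other set $I$ is obtained from a set $K\subseteq\{1,\ldots,n\}$ by priming some of its letters. Identify $\delta\in\{\pm1\}^K$ with the element of $B_n$ that exchanges $a$ and $a'$ whenever $\delta_a=-1$. Then $A_{\delta K}\e=\delta A_K\e$, so
\[
 \Phi_i(t;z)\,\e=\sum_{|K|=i}\ \prod_{a\notin K}(t^2-z_a^2)\sum_{\delta\in\{\pm1\}^K}\ \prod_{a\in K}(t+\delta_az_a)\ \delta A_K\e .
\]
Let $\sigma'\in S_n'$ be the primed copy of $\sigma\in S_K$. Since $\sigma\sigma'\in B_n$, we have $\sigma'\e=\sigma^{-1}\e$, and hence $A_{K'}\e=A_K\e$. Thus the vector $\delta A_K\e$ does not change when all the signs $\delta_a$ are reversed. It follows that $\Phi_i(-t;z)\e=(-1)^i\Phi_i(t;z)\e$, that is, $\Phi_{ij}(z)\e=0$ for odd $j$. A homogeneous function of odd degree lies in the ideal generated by the $P_{ij}$ with $j$ odd. This proves the first claim.

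For real $z$ we get $y_j(U)\langle\e,\psi_U\rangle=\langle\rho_z(y_j)\e,\psi_U\rangle=0$. Finally, $\iota\,\Phi_{ij}(z)\,\iota=\Phi_{ij}(-z)=(-1)^j\Phi_{ij}(z)$, so $\iota\psi_U$ is a unit eigenvector with the eigenvalues of $\vartheta U$.
\end{proof}

\section{Reduction and proof of the Main Theorem}\label{sect:reduction}

\subsection{Auxiliary statements}

The first statement evaluates the overlaps that survive Lemma \ref{lem:selection}. It is proved in Section \ref{sect:overlap}.

\begin{prop}\label{prop:overlap}
There is a constant $C_\mu\neq0$ with the following property. If $z$ is real and symmetric with distinct coordinates, and $U\in X$ lies over $z$, then
\begin{equation}\label{eq:overlap}
 \langle\e,\psi_U\rangle^2=C_\mu\,Q(U)\,\frac{J^-(U)}{J^+(U)} .
\end{equation}
\end{prop}

The right-hand side is nonzero, by Lemma \ref{lem:Wronski}(ii), Lemma \ref{lem:Q} and the fact that $W_U(0)\neq0$. To see the projection $\Pi_\la$, however, we must let $z_1,\ldots,z_n$ tend to $1$. In this limit both Jacobians may tend to zero. The second statement controls their quotient. It is proved in Appendix \ref{app:collision}.

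\begin{lemma}\label{lem:collision}
Let $\eps$ run through a sequence of positive numbers tending to $0$. Suppose that $U(\eps)\in\Gr$ converges to $U\in\Omega_\la(1)$, and that the Wronskian of $U(\eps)$ has simple roots at $1+\eps a$ for $1\leq a\leq n$. Regard these roots as holomorphic functions $r_1,\ldots,r_n$ near $U(\eps)$ in $\Gr$. Then, for small $\eps$, the differentials $dr_a$ at $U(\eps)$ are linearly independent, and their span converges to the conormal space of $\Omega_\la(1)$ at $U$.
\end{lemma}

Put $X_\la=X\cap\Omega_\la(1)$. A point $U\in X_\la$ also lies in $\Omega_\la(-1)$, so $W_U=(t^2-1)^n$. Let $\xi_1,\ldots,\xi_n$ be local equations of $\Omega_\la(1)$ at $U$ with independent differentials, and define
\begin{equation}\label{eq:Theta}
 \Theta(U)=C_\mu\,Q(U)\,\frac{\det(\partial\xi_a/\partial y_j)(U)}{\det(\partial\xi_a/\partial x_j)(U)} .
\end{equation}
The quotient does not depend on the choice of equations.

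\begin{lemma}\label{lem:limit}
For $U\in X_\la$, the number $\Theta(U)$ is well defined and nonzero. Suppose that $U(\eps)\in X$ converges to $U$ and lies over the symmetric point with $z_a=1+\eps a$. Then $\langle\e,\psi_{U(\eps)}\rangle^2$ tends to $\Theta(U)$.
\end{lemma}

\begin{proof}
Let $T^+$ and $T^-$ be the spans of the $\partial/\partial x_j$ and of the $\partial/\partial y_j$. At a point of $X$ they are the eigenspaces of $d\vartheta$ on the tangent space of $\Omega$. Suppose that $v\in T^\pm$ is killed by all the $d\xi_a$ at $U$. Then $v$ is tangent to $\Omega_\la(1)$. Since $d\vartheta(v)=\pm v$, it is also tangent to $\Omega_\la(-1)$. By Theorem \ref{thm:transversal}, $v=0$. So both determinants in \eqref{eq:Theta} are nonzero. Also $Q(U)\neq0$ by Lemma \ref{lem:Q}, because $W_U(0)\neq0$.

Let $r_a$ and $r_{a'}$ be the roots of the Wronskian near $U(\eps)$ that take the values $z_a$ and $-z_a$ there. We have $r_{a'}\circ\vartheta=-r_a$. Hence $dr_{a'}=-dr_a$ on $T^+$ and $dr_{a'}=dr_a$ on $T^-$. With $R_a=W_{U(\eps)}/(t^2-z_a^2)$, the differential of the Wronskian at $U(\eps)$ is
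\[
 dW|_{T^+}=-2\sum_az_aR_a\,dr_a,\qquad dW|_{T^-}=-2t\sum_aR_a\,dr_a .
\]
The matrix of coefficients of the $R_a$ is common to both expressions, so at $U(\eps)$
\[
 \frac{J^-}{J^+}=\frac1{z_1\cdots z_n}\cdot\frac{\det(\partial r_a/\partial y_j)}{\det(\partial r_a/\partial x_j)} .
\]
The last quotient depends only on the span of the $dr_a$. The claim now follows from Lemma \ref{lem:collision} and Proposition \ref{prop:overlap}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{subs:main_proof}

We prove that (i) and (ii) are equivalent. The equivalence of (ii) and (iii) is Proposition \ref{prop:square}.

Let $z(\eps)$ be the symmetric point with $z_a=1+\eps a$. For $\eps>0$, number the points of the fibre over $z(\eps)$ as $U_j(\eps)$, $1\leq j\leq f^{2\mu}$, and let $\psi_j(\eps)$ be the corresponding unit eigenvectors. The Wronski map is proper. So we may choose a sequence $\eps\to0$ along which
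\[
 U_j(\eps)\to U_j,\qquad \psi_j(\eps)\to\psi_j
\]
for every $j$, and along which the set $\mathcal{S}=\{j:U_j(\eps)\in X\}$ is constant.

The $\psi_j$ form an orthonormal basis, and each pair $(U_j,\psi_j)$ satisfies \eqref{eq:eigen} at $z(0)$. Let $\la(j)$ be the ramification of $U_j$ at $1$. By Lemma \ref{lem:isotype}, $\Pi_\la$ fixes $\psi_j$ if $\la(j)=\la$, and kills it otherwise. Put
\[
 \mathcal{S}_\la=\{j\in\mathcal{S}:\la(j)=\la\}.
\]
Lemmas \ref{lem:selection} and \ref{lem:limit} give
\begin{equation}\label{eq:positive_sum}
 \|\Pi_\la\e\|^2=\sum_{j:\,\la(j)=\la}\langle\e,\psi_j\rangle^2=\sum_{j\in\mathcal{S}_\la}\Theta(U_j).
\end{equation}
Each term on the right is the square of a real number and is nonzero. By \eqref{eq:a_as_norm}, therefore, $a_{\la\mu}\neq0$ if and only if $\mathcal{S}_\la$ is nonempty.

We count $\mathcal{S}_\la$ by computing the trace of $\iota\Pi_\la$ in two ways. If $j\notin\mathcal{S}$, then $\iota\psi_j(\eps)$ is orthogonal to $\psi_j(\eps)$ by Lemma \ref{lem:selection}. If $j\in\mathcal{S}$, then $\iota\psi_j(\eps)=\pm\psi_j(\eps)$. The sign is $+$, because $\iota\e=\e$ and $\langle\e,\psi_j(\eps)\rangle\neq0$. In the limit,
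\begin{equation}\label{eq:iota_diagonal}
 \langle\psi_j,\iota\psi_j\rangle=\begin{cases}1&\text{if }j\in\mathcal{S},\\0&\text{if }j\notin\mathcal{S}.\end{cases}
\end{equation}
Hence $\Tr(\iota\Pi_\la)=|\mathcal{S}_\la|$. On the other hand, if $\sigma\in S_n$ has cycle type $\nu$, then $\iota\sigma$ has cycle type $2\nu$. Therefore
\[
 \Tr(\iota\Pi_\la)=\frac{f^\la}{n!}\sum_{\sigma\in S_n}\chi^\la(\sigma)\chi^{2\mu}(\iota\sigma)=f^\la\,\langle s_\la[p_2],s_{2\mu}\rangle .
\]
By \eqref{eq:Littlewood}, we conclude that
\begin{equation}\label{eq:count}
 |\mathcal{S}_\la|=f^\la\,c^\la_{\mo,\me}.
\end{equation}
So $\mathcal{S}_\la$ is nonempty exactly when (ii) holds. \qed

\subsection{A formula for the coefficients}

Grouping equal terms in \eqref{eq:positive_sum} gives the following.

\begin{theorem}\label{thm:formula}
The set $X_\la$ has exactly $c^\la_{\mo,\me}$ points, $\Theta$ is positive at each of them, and
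\[
 a_{\la\mu}=\frac{2^nn!}{h(2\mu)}\sum_{U\in X_\la}\Theta(U).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:a_as_norm}, \eqref{eq:positive_sum} and \eqref{eq:count}, it suffices to show that each $U\in X_\la$ equals $U_j$ for exactly $f^\la$ indices $j\in\mathcal{S}$.

For any $U\in\Omega$ over $z(0)$, let $E(U)$ be the span of the $\psi_j$ with $U_j=U$. It is nonzero, since the Wronski map is open. It is a joint eigenspace of the $\Phi_{ik}(z(0))$, so it is stable under $S_n\times S_n'$. If $U$ has ramification $\alpha$ at $1$ and $\beta$ at $-1$, then $E(U)$ is a sum of copies of $S^\alpha\otimes S^\beta$, by Lemma \ref{lem:isotype}. By Theorem \ref{thm:transversal} there are $c^{2\mu}_{\alpha\beta}$ such points $U$. This is also the multiplicity of $S^\alpha\otimes S^\beta$ in $S^{2\mu}$, so every $E(U)$ is irreducible.

For $U\in X_\la$, the involution $\iota$ preserves $E(U)\cong S^\la\otimes S^\la$. By Schur's lemma it acts as the exchange of the two factors, up to sign, so its trace is $\pm f^\la$. By \eqref{eq:iota_diagonal}, this trace is the number of $j\in\mathcal{S}$ with $U_j=U$.
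\end{proof}

\begin{example}
Let $\mu=(1,1)$. The points of $X$ are the spaces spanned by $t^5+\frac{10}3\alpha t^3$, $t^4+6\beta t^2$, $t$ and $1$, and
\[
 W_U=t^4+(3\beta-\alpha)t^2+\alpha\beta .
\]
Up to constants, $J^+=3\beta+\alpha$, $J^-=1$ and $Q=\beta$. The squared overlaps in a fibre add up to $1$, so the right-hand side of \eqref{eq:overlap} is $3\beta/(3\beta+\alpha)$. Over $(t^2-1)^2$ lie the points $(\alpha,\beta)=(3,\frac13)\in X_{(2)}$ and $(-1,-1)\in X_{(1,1)}$, where $\Theta$ equals $\frac14$ and $\frac34$. Thus $Z_{11}$ has coefficient $\frac16$ in $s_2$ and $\frac12$ in $s_{11}$. This agrees with $Z_2=p_1^2+2p_2$ and $Z_{11}=p_1^2-p_2$.
\end{example}

\section{Proof of Proposition \ref{prop:overlap}}\label{sect:overlap}

We construct a polynomial $F\in\C[X]$ whose values are $J^+(U)\langle\e,\psi_U\rangle^2$. We show that it is divisible by $J^-$, and that the quotient is divisible by $Q$. A comparison of degrees then finishes the proof.

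Let $X^\circ\subset X$ be the open set where the Wronskian has simple roots. Each $U\in X^\circ$ lies over a symmetric point $z$ with distinct coordinates, and locally $z$ can be chosen to depend holomorphically on $U$.

\subsection{The polynomial $F$}

Let $\tilde x$ be a second copy of the variables $x$. Choose homogeneous polynomials $M^\pm_{ij}$ with
\[
 w_{2i}(x,0)-w_{2i}(\tilde x,0)=\sum_jM^+_{ij}(x,\tilde x)\,(x_j-\tilde x_j),\qquad
 w_{2i-1}(x,y)=\sum_jM^-_{ij}(x,y)\,y_j .
\]
Put $\Delta^\pm=\det M^\pm$. Then $\Delta^+(x,x)=J^+(x)$ and $\Delta^-(x,0)=J^-(x)$. For $U=(\tilde x,0)\in X$, we write $\Delta^+_U=\Delta^+(\,\cdot\,,\tilde x)\in\C[\Omega]$.

For symmetric $z$, the expression $\langle\e,\rho_z(\Delta^+_U)\e\rangle$ is a polynomial in $\tilde x$ and $z_1,\ldots,z_n$, homogeneous of degree $\deg J^+$. Since $B_n$ fixes $\e$, it is invariant under signed permutations of the $z_a$. So it is a polynomial in $\tilde x$ and the coefficients of $\prod_a(t^2-z_a^2)$. Substitute $w_{2i}(\tilde x,0)$ for these coefficients. The result is a homogeneous polynomial $F\in\C[X]$ of degree $\deg J^+$. For $U\in X^\circ$ lying over $z$, it satisfies
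\[
 F(U)=\langle\e,v\rangle,\qquad\text{where } v=\rho_z(\Delta_U^+)\e .
\]

By Cramer's rule, $(x_j-\tilde x_j)\Delta^+_U$ lies in the ideal generated by the functions $w_{2i}-w_{2i}(U)$ and $y_1,\ldots,y_n$. This ideal kills $\e$, by Lemma \ref{lem:selection}. Thus all the $x_j-\tilde x_j$ and all the $y_j$ kill $v$, which means that
\begin{equation}\label{eq:v_eigen}
 \rho_z(g)\,v=g(U)\,v\qquad\text{for all }g\in\C[\Omega].
\end{equation}
If $z$ is real, it follows that $v$ is a multiple of $\psi_U$. Moreover $\langle v,\psi_U\rangle=\Delta^+_U(U)\langle\e,\psi_U\rangle$, so
\begin{equation}\label{eq:F_real}
 F(U)=J^+(U)\,\langle\e,\psi_U\rangle^2 .
\end{equation}
By Lemma \ref{lem:selection}, the squared overlaps at the points of $X$ over $z$ add up to $1$. In particular $F\neq0$.

\subsection{Divisibility by $J^-$}

Let $U\in X^\circ$ lie over $z$, where $z$ may now be complex. The functions $w_i-w_i(U)$ form a regular sequence in the local ring of $\Omega$ at $U$. They are expressed through the generators $x_j-\tilde x_j$, $y_j$ of its maximal ideal by a block triangular matrix, whose diagonal blocks are $M^+$ and $M^-$. The determinant of such a transition matrix generates the socle of the quotient ring \cite[Corollary 2.3.10]{BH}. So $\Delta^+_U\Delta^-$ is nonzero in $\mathcal{O}_z$. By Cramer's rule it is killed by the maximal ideal of $U$, so it spans an ideal of dimension one. By Theorem \ref{thm:Bethe}, the symmetric operator
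\[
 R=\rho_z(\Delta^+_U\Delta^-)
\]
has rank exactly one. Consequently, for every $u\in S^{2\mu}$,
\[
 \langle\e,R\e\rangle\,\langle u,Ru\rangle=\langle u,R\e\rangle^2 .
\]
By \eqref{eq:v_eigen} we have $R\e=\rho_z(\Delta^-)v=J^-(U)\,v$. The identity becomes
\[
 J^-F\,\langle u,Ru\rangle=(J^-)^2\,\langle u,v\rangle^2 .
\]
At any given point of $X^\circ$ we can choose $u$ with $\langle u,Ru\rangle\neq0$. Near that point,
\[
 \frac F{J^-}=\frac{\langle u,v\rangle^2}{\langle u,Ru\rangle}
\]
is holomorphic. So the rational function $F/J^-$ has no pole in $X^\circ$.

Now let $Y$ be an irreducible component of the hypersurface $X\setminus X^\circ$. By finiteness, $Y$ maps onto a component of the discriminant hypersurface in the space of polynomials $\prod_a(t^2-z_a^2)$. Such a component is the image of $\{z_1=0\}$ or of $\{z_1=z_2\}$. Either one contains a polynomial whose roots are real and of multiplicity at most two. By Lemma \ref{lem:Wronski}(ii), $J^-$ does not vanish identically on $Y$.

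Hence $F/J^-$ has no polar divisor, and
\[
 G=F/J^-
\]
is a nonzero polynomial on $X$. By Lemma \ref{lem:Q}, it is homogeneous of the same degree as $Q$.

\subsection{Divisibility by $Q$}

If $\me$ is empty, then $G$ and $Q$ are both nonzero constants. Assume that $\me$ is not empty, and let $Y\subset X$ be the irreducible hypersurface $Q=0$. By Lemma \ref{lem:Q} and finiteness, $Y$ maps onto the hyperplane $w_N=0$ in the space of even monic polynomials. So the points $U\in Y$ with
\[
 W_U=t^2\prod_{a=2}^n(t^2-z_a^2),\qquad 0<z_2<\cdots<z_n,
\]
are Zariski dense in $Y$. We show that $G$ vanishes at each such $U$.

The ramification of $U$ at $0$ is $(2)$ or $(1,1)$. Since $Q(U)=0$, the space $U$ contains a nonzero even polynomial of order at least $N$ at $0$. For the ramification $(2)$, the orders are $0,1,\ldots,N-2$ and $N+1$, which rules this out. So the ramification is $(1,1)$.

By Lemma \ref{lem:Wronski}(ii), $J^+(U)J^-(U)\neq0$. Hence $U$ is a limit of points $U(\eps)\in X^\circ$ lying over the symmetric points given by $(\eps,z_2,\ldots,z_n)$. Along a subsequence, $\psi_{U(\eps)}$ converges to a unit vector $\psi$. By Lemma \ref{lem:isotype}, the transposition $(1\,1')$ sends $\psi$ to $-\psi$. It fixes $\e$, so $\langle\e,\psi\rangle=0$. Taking the limit in \eqref{eq:F_real} gives $F(U)=0$, and therefore $G(U)=0$.

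Thus $Q$ divides $G$. The degrees agree, so $G=C_\mu Q$ for a constant $C_\mu\neq0$. Substituting $F=C_\mu QJ^-$ into \eqref{eq:F_real} proves Proposition \ref{prop:overlap}. \qed

\section{Tensor squares and symmetric matrices}\label{sect:squares}

\subsection{Horn inequalities}

For a set $I=\{i_1<\cdots<i_r\}$ of positive integers, let $\pi(I)=(i_r-r,\ldots,i_1-1)$. We use the theorem of Klyachko and Knutson--Tao in the following form.

\begin{theorem}\label{thm:Horn}
\cite{Klyachko,KT,Fulton} Let $\alpha,\beta,\gamma$ be partitions with at most $p$ parts and $|\alpha|+|\beta|=|\gamma|$. Then $c^\gamma_{\alpha\beta}>0$ if and only if
\[
 \sum_{k\in K}\gamma_k\leq\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j
\]
for all $r<p$ and all $r$-element subsets $I,J,K\subset\{1,\ldots,p\}$ with $c^{\pi(K)}_{\pi(I)\pi(J)}>0$.
\end{theorem}

The next proposition completes the proof of Theorem \ref{thm:main}. Its proof adapts the interleaving of index sets used by Fomin, Fulton, Li and Poon \cite[Section 2]{FFLP}. We write $V_\kappa$ for the irreducible representation of a general linear group with highest weight $\kappa$.

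\begin{prop}\label{prop:square}
We have $c^\la_{\mo,\me}>0$ if and only if $c^{2\mu}_{\la\la}>0$.
\end{prop}

\begin{proof}
The function $s_\kappa[p_2]$ is the character of $\Sym^2V_\kappa$ minus that of $\Lambda^2V_\kappa$. So, in the situation of \eqref{eq:Littlewood},
\begin{equation}\label{eq:square_bound}
 c^\tau_{\kappa\kappa}\geq c^\kappa_{\alpha\beta}.
\end{equation}
Taking $\tau=2\mu$ gives one implication.

Conversely, suppose that $c^{2\mu}_{\la\la}>0$. Let $I,J,K\subset\{1,\ldots,n\}$ be as in Theorem \ref{thm:Horn}, with $p=n$, and put
\[
 M=\{2i-1:i\in I\}\cup\{2j:j\in J\}.
\]
We must show that $\sum_{k\in K}\la_k\leq\sum_{m\in M}\mu_m$. The partition $\pi(M)$ has empty $2$-core and $2$-quotient $(\pi(I),\pi(J))$. By \eqref{eq:square_bound}, $c^{\pi(M)}_{\pi(K)\pi(K)}>0$. Equivalently, $V_{\pi(K)}\boxtimes V_{\pi(K)}$ occurs in the restriction of $V_{\pi(M)}$ from $\GL_{2r}$ to $\GL_r\times\GL_r$. Define two subsets of $\{1,\ldots,N\}$ of size $2r$ by
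\[
 M^*=\{N+1-m:m\in M\},\qquad H=\{1,\ldots,r\}\cup\{N+1-k:k\in K\}.
\]
Dualizing and twisting by $\det^{N-2r}$ takes $V_{\pi(M)}$ to $V_{\pi(M^*)}$ for $\GL_{2r}$, and $V_{\pi(K)}$ to $V_{\pi(H)}$ for $\GL_r$. Hence $c^{\pi(M^*)}_{\pi(H)\pi(H)}>0$.

Put $\la^*_i=n-\la_{N+1-i}$ and $\mu^*_i=n-\mu_{N+1-i}$ for $1\leq i\leq N$. Duality for $\GL_N$ gives $c^{2\mu^*}_{\la^*\la^*}=c^{2\mu}_{\la\la}>0$. The inequality of Theorem \ref{thm:Horn} for the triple $(H,H,M^*)$ reads
\[
 2\Bigl(2rn-\sum_{m\in M}\mu_m\Bigr)\leq2\Bigl(2rn-\sum_{k\in K}\la_k\Bigr),
\]
which is the inequality required.
\end{proof}

By Theorem \ref{thm:Horn}, for a bounded number of parts, condition (ii) of Theorem \ref{thm:main} is a system of homogeneous linear inequalities in $\la$ and $\mu$. This gives the following.

\begin{corollary}\label{cor:saturation}
The pairs $(\la,\mu)$ with $a_{\la\mu}\neq0$ are closed under addition. For every integer $k\geq1$, we have $a_{k\la,k\mu}\neq0$ if and only if $a_{\la\mu}\neq0$. \qed
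\end{corollary}

\subsection{Quaternionic zonal polynomials}

Let $\lceil\mu/2\rceil$ and $\lfloor\mu/2\rfloor$ be obtained by halving each part of $\mu$ and rounding. Let $\mu\cup\mu$ be obtained by repeating each part twice.

\begin{corollary}\label{cor:quaternionic}
The Schur function $s_\la$ occurs in the Jack polynomial $P^{(1/2)}_\mu$ if and only if it occurs in $s_{\lceil\mu/2\rceil}s_{\lfloor\mu/2\rfloor}$, and if and only if $c^{\mu\cup\mu}_{\la\la}>0$.
\end{corollary}

\begin{proof}
The dual Cauchy identity \cite[VI (5.4)]{Macdonald} gives
\[
 \sum_\mu P^{(2)}_{\mu'}(x)P^{(1/2)}_\mu(y)=\prod_{i,j}(1+x_iy_j)=\sum_\la s_{\la'}(x)s_\la(y).
\]
So the coefficient in question is a positive multiple of $a_{\la'\mu'}$. The conjugates of $(\mu')^{\mathrm{odd}}$, $(\mu')^{\mathrm{even}}$ and $2\mu'$ are $\lceil\mu/2\rceil$, $\lfloor\mu/2\rfloor$ and $\mu\cup\mu$. Now apply Theorem \ref{thm:main} and conjugate.
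\end{proof}

\subsection{Matrix coefficients on symmetric matrices}

The group $\GL_m$ acts on polynomial functions of a symmetric $m\times m$ matrix $S$ by the substitutions $S\mapsto g^{\mathsf T}Sg$. This module is the direct sum of irreducible submodules $\mathcal{P}_\mu\cong V_{2\mu}$, one for each $\mu$ with at most $m$ parts, and $Z_\mu(S)$ is a nonzero element of $\mathcal{P}_\mu$ \cite[VII.3]{Macdonald}.

\begin{corollary}\label{cor:matrices}
Let $\la$ have at most $m$ parts. The matrix coefficients of $V_\la$, restricted to symmetric matrices, span the direct sum of those $\mathcal{P}_\mu$ for which $V_{2\mu}$ occurs in $V_\la\otimes V_\la$.
\end{corollary}

\begin{proof}
The span is a submodule and a quotient of $V_\la\otimes V_\la$, so no other $\mathcal{P}_\mu$ can occur. It contains the character $s_\la(S)$. Since the $\mathcal{P}_\mu$ are pairwise nonisomorphic, it contains every $\mathcal{P}_\mu$ with $a_{\la\mu}\neq0$. By Theorem \ref{thm:main}, these are all the summands named.
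\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:collision}}\label{app:collision}

Put $s=t-1$ and $o_i=\la_i+N-i$. We work in the affine chart of $\Gr$ that consists of the spaces with a basis
\[
 g_i=s^{o_i}+\sum_{k\notin\{o_1,\ldots,o_N\}}g_{ik}\,s^k\qquad(1\leq i\leq N).
\]
Let $\xi_1,\ldots,\xi_n$ be the coordinates $g_{ik}$ with $k<o_i$, and let $h_a=o_i-k>0$ be the exponent attached to $\xi_a$. Let $\eta_l$ denote the remaining coordinates, with exponents $m_l=k-o_i>0$. In this chart, $\Omega_\la(1)$ is the locus $\xi=0$, and the locus $\eta=0$ is the cell $\Omega^\la$ in the variable $s$. For $\delta>0$, the substitution $s\mapsto\delta s$ acts on the chart by
\[
 T_\delta(\xi_a,\eta_l)=(\delta^{-h_a}\xi_a,\ \delta^{m_l}\eta_l).
\]
It divides the roots of the Wronskian, as a polynomial in $s$, by $\delta$.

Write $U(\eps)=(\xi(\eps),\eta(\eps))$. By assumption $\xi(\eps)\to0$ and $\eta(\eps)$ is bounded. We claim that $T_\eps U(\eps)$ is bounded. Let $\delta=\max_a|\xi_a(\eps)|^{1/h_a}$, so that $\delta\to0$. If the claim fails, then $\eps/\delta\to0$ along a subsequence. Along a further subsequence, $T_\delta U(\eps)$ converges to a point of $\Omega^\la$ other than the origin. The Wronskian of $T_\delta U(\eps)$ is divisible by $\prod_a(s-\eps a/\delta)$, so the monic Wronskian of the limit is $s^n$. This contradicts Lemma \ref{lem:Wronski}(i), and proves the claim.

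It now suffices to prove the lemma along any subsequence for which $T_\eps U(\eps)$ converges. The limit is a point $(\xi^*,0)\in\Omega^\la$ with monic Wronskian $\prod_{a=1}^n(s-a)$. Near this point of the chart, the roots close to $1,\ldots,n$ are holomorphic functions $\tilde r_a(\xi,\eta)$. By Lemma \ref{lem:Wronski}(ii), the matrix $(\partial\tilde r_a/\partial\xi_b)$ is invertible at $(\xi^*,0)$. So at $T_\eps U(\eps)$, for small $\eps$, the $d\tilde r_a$ are independent, and their span has a basis
\[
 d\xi_a+\sum_lB_{al}(\eps)\,d\eta_l\qquad(1\leq a\leq n)
\]
with bounded coefficients $B_{al}(\eps)$.

Finally, $r_a=1+\eps\,\tilde r_a\circ T_\eps$. Pulling back by $T_\eps$ and rescaling, we find that the span of the $dr_a$ at $U(\eps)$ has the basis
\[
 d\xi_a+\sum_l\eps^{h_a+m_l}B_{al}(\eps)\,d\eta_l\qquad(1\leq a\leq n).
\]
These forms converge to $d\xi_1,\ldots,d\xi_n$, which span the conormal space of $\Omega_\la(1)$. \qed

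\end{document}
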